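\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times,xcolor,hyperref}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}

\title[Direct sums of extremal matroids]{Direct sums of extremal
  matroids need not be extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A matroid is extremal if it yields a vertex of Ferroni and Fink's
  polytope of unlabeled matroids.  Ferroni and Fink conjectured that
  this property is preserved by direct sums, and Bonin proved several
  cases.  We disprove the conjecture by constructing two connected
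  extremal matroids whose direct sum is not extremal.  We also show
  that the conjecture does hold, with no restriction on one summand,
  if each component of the other is strictly uniformly dense.  In
  particular, all direct sums of perfect matroid designs, cycle
  matroids of complete graphs, Dowling geometries, Bose-Burton
  geometries, and their duals, in any combination, are extremal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On matroids of rank $r$ with $n$ elements, every real-valued valuative
invariant is a linear function of a single vector, namely, the list of
coefficients in Derksen and Fink's expansion \cite{DerksenFink} of a
matroid in terms of unlabeled nested matroids.  Ferroni and Fink
\cite{FF} studied the convex hull $\Omega_{r,n}$ of these vectors, and
they called a matroid \emph{extremal} when its vector is a vertex.
They proved that if $M\oplus N$ is extremal, then so are $M$ and $N$,
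and they conjectured the converse.

The strongest evidence for the conjecture that we know of is due to
Bonin \cite[Section 8]{Bonin}.  He proved it for direct sums of
uniform matroids, and for direct sums whose components all come from
one suitably restricted family, such as the cycle matroids of complete
graphs, or the projective geometries of a fixed order and rank at
least four.  The conjecture is restated in his more recent paper
\cite{BoninFree}, where he observes that its analog for free products
fails.  Our main result, Theorem \ref{thm:counter}, shows that the
conjecture itself is false.
\begin{quote}
  \emph{There are connected extremal matroids $M$ and $N$, of the same
    rank and size, for which $M\oplus N$ is not extremal.}
\end{quote}

The reason is algebraic.  The polytopes $\Omega_{r,n}$ can be placed in
a polynomial ring in such a way that direct sum becomes
multiplication.  We construct a face that is an octahedron, with
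vertices $c\pm y_0$, $c\pm y_1$, and $c\pm y_2$, for which
$y_0^2=y_1y_2$.  The product of the first two vertices is then a
midpoint:
\begin{equation}\label{eq:midpoint}
  (c+y_0)(c-y_0)=\tfrac12(c+y_1)(c-y_2)+\tfrac12(c-y_1)(c+y_2).
\end{equation}
The work lies in finding connected matroids whose points differ by
prescribed products, and in proving that those points span a face.
Theorem \ref{thm:face} does this in general.  The matroids that it
gives are very large, but the proof requires no computer calculation.

We also enlarge the range in which the conjecture is known to hold.  A
matroid $N$ is \emph{strictly uniformly dense} if
$r(A)/|A|>r(N)/|E(N)|$ for all nonempty proper subsets $A$ of $E(N)$.
Theorem \ref{thm:dense} says that if $N$ is a direct sum of strictly
uniformly dense extremal matroids, then $M\oplus N$ is extremal for
\emph{every} extremal matroid $M$.  This contains Theorem 8.1 and
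Corollary 8.3 of \cite{Bonin}.  It also removes the requirements in
that corollary that the summands come from one family, that they have
the same order, and that the relevant plane or group be unique
(Corollary \ref{cor:families}).

Section \ref{sec:background} sets up the coordinates that we use.  The
positive results are in Section \ref{sec:dense}.  We construct the
matroids of Theorem \ref{thm:face} in Section \ref{sec:construction},
show that they span a face in Section \ref{sec:face}, and deduce the
counterexample in Section \ref{sec:counter}.

\section{Background}\label{sec:background}

Our matroid notation is that of \cite{oxley}, and $[n]$ denotes
$\{1,2,\ldots,n\}$.

\subsection{Cyclic flats}

The cyclic flats of a matroid $M$ form a lattice $\Z(M)$, in which
$X\vee Y=\cl(X\cup Y)$ and $X\wedge Y$ is the union of the circuits in
$X\cap Y$.  We call a cyclic flat \emph{proper} if it is not $E(M)$.
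For $X\in\Z(M)$, the lattices $\Z(M|X)$ and $\Z(M/X)$ are identified
with the intervals of $\Z(M)$ below and above $X$.  Also,
$\Z(M\oplus N)\cong\Z(M)\times\Z(N)$.  A matroid is \emph{nested} if
its cyclic flats form a chain.  The \emph{type} of a set $X$ is
$\tau(X)=(r(X),|X|)$, and the type of $M$ is that of $E(M)$.

By \cite{sims,cycflats}, a lattice $\Z$ of subsets of $E$ and an
integer-valued function $r$ on $\Z$ are the cyclic flats of a matroid
on $E$ and their ranks if and only if $r$ is zero on the least member
of $\Z$, we have $0<r(Y)-r(X)<|Y-X|$ whenever $X\subsetneq Y$, and
$$r(X)+r(Y)\geq r(X\vee Y)+r(X\wedge Y)+|(X\cap Y)-(X\wedge Y)|$$
for all $X,Y\in\Z$.  We use the following special case.

\begin{lemma}\label{lem:blocks}
  Let $E$ be partitioned into blocks.  Let $\Z$ be a set of unions of
  blocks that contains $\emptyset$ and $E$ and is closed under
  intersection.  For $X\in\Z$ and a block $Q$, let $X\vee Q$ be the
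  least member of $\Z$ that contains $X\cup Q$.  Let
  $r:\Z\to\mathbb{Z}$ be strictly increasing, with $r(\emptyset)=0$.
  If each block has more than $r(E)$ elements and
  \begin{equation}\label{eq:increments}
    r(X\vee Q)-r(X)\geq r(Y\vee Q)-r(Y)
  \end{equation}
  for all $X\subseteq Y$ in $\Z$ and all blocks $Q\not\subseteq Y$,
  then $\Z$ and $r$ are the cyclic flats of a matroid on $E$ and their
  ranks.
\end{lemma}

\begin{proof}
  Assign to each set of blocks the value of $r$ on the least member of
  $\Z$ that contains those blocks.  By (\ref{eq:increments}), this set
  function is submodular, which gives the last condition above.  The
  other conditions are immediate.
\end{proof}

\subsection{The quasi-shuffle algebra}

A \emph{letter} is a pair $(\rho,s)$ of integers with $0<\rho<s$.  A
\emph{word} is a finite, possibly empty, sequence
$\langle\alpha_1,\ldots,\alpha_k\rangle$ of letters.  Its
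\emph{degree} is $\alpha_1+\cdots+\alpha_k$, and its \emph{size} is
the second entry of its degree.  Let $H$ be the real vector space that
has the words as a basis, and let $H_\alpha$ be the span of the words
of degree $\alpha$.  Concatenation, extended bilinearly, is denoted by
$\circ$.

The \emph{quasi-shuffle product} of
$\langle\alpha_1,\ldots,\alpha_k\rangle$ and
$\langle\alpha'_1,\ldots,\alpha'_l\rangle$ is a sum with one word for
each lattice path from $(0,0)$ to $(k,l)$ with steps $(1,0)$, $(0,1)$,
and $(1,1)$.  A step that ends at $(i,j)$ contributes the letter
$\alpha_i$, $\alpha'_j$, or $\alpha_i+\alpha'_j$, respectively.  We
write this product by juxtaposition.  The next result is from Hoffman
\cite{Hoffman}.

\begin{thm}\label{thm:hoffman}
  Under the quasi-shuffle product, $H$ is a commutative polynomial
  ring that is freely generated by a set of words, the Lyndon words,
  which includes all one-letter words.  The linear map
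  $H\to H\otimes H$ that sends each word $w$ to
  $\sum_{w=u\circ v}u\otimes v$ is an algebra homomorphism.
\end{thm}

In particular, $H$ is an integral domain.  Let $\mm$ be the ideal that
is spanned by the nonempty words.  For a positive integer $\kappa$,
replacing each letter $(\rho,s)$ by $(\rho,\kappa s)$ defines an
injective algebra homomorphism $\theta_\kappa:H\to H$.

\subsection{Coordinates for the polytope of unlabeled matroids}

Consider the chains $C$ in $\Z(M)$ that contain the least and greatest
cyclic flats.  Let $N_C$ be the nested matroid on $E(M)$ whose cyclic
flats are the sets in $C$, with their ranks in $M$.  Define integers
$a_C$ by requiring that
\begin{equation}\label{eq:hampe}
  \sum_{C\supseteq C'}a_C=1 \quad\text{ for each such chain } C'.
\end{equation}
By a formula of Hampe \cite{Hampe}, as extended in \cite{Ferroni} and
\cite[Section 2]{FF}, the indicator function of the base polytope of
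$M$ is the linear combination, with coefficients $a_C$, of those of
the matroids $N_C$.  The \emph{point} of $M$ has a coordinate for each
unlabeled nested matroid $N$ of the same type as $M$; that coordinate
is the sum of all $a_C$ with $N_C\cong N$.  The polytope
$\Omega_{r,n}$ is the convex hull of the points of the matroids of
type $(r,n)$.  The real-valued valuative invariants of such matroids
are the linear functions of their points.

Each $N_C$ has the same loops and coloops as $M$, and the $a_C$ sum to
$1$.  Thus, the sum of the coordinates that are indexed by nested
matroids with exactly $i$ loops and $j$ coloops is $1$ if $M$ has
exactly $i$ loops and $j$ coloops, and is $0$ otherwise.  So the
matroids with these numbers of loops and coloops span a face, and
deleting their loops and coloops identifies it with the face of
$\Omega_{r-j,n-i-j}$ that is spanned by the matroids with neither.
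Hence adding or deleting loops and coloops has no effect on
extremality.  \emph{In all proofs below, we consider only matroids
  that have no loops and no coloops.}

For such a matroid $M$, set
$$\Gamma(M)=\sum \bigl\langle \tau(X_1)-\tau(X_0),\,
\tau(X_2)-\tau(X_1),\,\ldots,\,\tau(X_k)-\tau(X_{k-1})\bigr\rangle,$$
where the sum is over all chains
$\emptyset=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_k=E(M)$ in
$\Z(M)$.  The coefficients of $\Gamma(M)$ count the chains of cyclic
flats with prescribed types.  For $s\geq 2$, we write $x_s$ for
$\Gamma(U_{1,s})=\langle(1,s)\rangle$.  Let $\Omega^\circ_\alpha$ be
the convex hull, in $H_\alpha$, of the elements $\Gamma(M)$ with $M$
of type $\alpha$.

\begin{lemma}\label{lem:coords}
  The map $\Gamma$ has the following properties.
  \begin{enumerate}
  \item The elements $\Gamma(N)$, for the unlabeled nested matroids
    $N$ of type $\alpha$, are a basis of $H_\alpha$, and each word of
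    degree $\alpha$ is an integer combination of them.
  \item There is a linear isomorphism, taking the point of each $M$ to
    $\Gamma(M)$, from the face of $\Omega_{r,n}$ that is spanned by
    the matroids without loops or coloops onto $\Omega^\circ_{(r,n)}$.
    Thus, $M$ is extremal if and only if $\Gamma(M)$ is a vertex of
    $\Omega^\circ_{(r,n)}$.
  \item $\Gamma(M\oplus N)=\Gamma(M)\,\Gamma(N)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each word comes from the full chain of cyclic flats of a unique
  unlabeled nested matroid $N$, and all other words in $\Gamma(N)$ are
  shorter.  This gives (1).  Equation (\ref{eq:hampe}) gives
  $\Gamma(M)=\sum_C a_C\,\Gamma(N_C)$, which, with (1), gives (2).  A
  chain from bottom to top in $\Z(M)\times\Z(N)$ is specified by its
  two projections and a lattice path with steps $(1,0)$, $(0,1)$, and
  $(1,1)$, which gives (3).
\end{proof}

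Lemma \ref{lem:coords} recasts known facts.  Derksen's
$\mathcal{G}$-invariant \cite{Derksen}, the universal valuative
invariant, takes direct sums to shuffle products, and it is determined
by the lattice of cyclic flats with their ranks and sizes
\cite{catdata}; see also \cite{Eberhardt}.  Hopf algebras of valuative
invariants are studied in \cite{DerksenFink}.  Working modulo $\mm^2$
in order to discard disconnected matroids, as we do next, is an idea
that appears in \cite{BJR}.

\section{Direct sums with strictly uniformly dense
  matroids}\label{sec:dense}

Strictly uniformly dense matroids are connected.  We show that such a
matroid, if extremal, is singled out among all connected matroids by
an invariant that is multiplicative on direct sums.

Fix a letter $\alpha=(r,n)$.  For a word $w$ of degree $(\rho,s)$, set
$h(w)=n\rho-rs$.  Let $H^+_\alpha$ be the span of the words of degree
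$\alpha$ in which each nonempty proper prefix $u$ has $h(u)>0$.  If
$N$ is strictly uniformly dense and has type $\alpha$, then
$\Gamma(N)\in H^+_\alpha$.

\begin{lemma}\label{lem:indec}
  We have $H^+_\alpha\cap\mm^2=\{0\}$.
\end{lemma}

\begin{proof}
  By Theorem \ref{thm:hoffman}, the linear map
  $\Psi:H\to H[z,z^{-1}]$ that is given on words by
  $\Psi(w)=\sum_{w=u\circ u'}z^{h(u)}\,uu'$ is an algebra
  homomorphism.  For a nonempty word $w$, all coefficients of
  $\Psi(w)-(1+z^{h(w)})w$ are in $\mm^2$.

  Assume that $0\ne v\in H^+_\alpha\cap\mm^2$.  Write $v$ as a
  polynomial in the Lyndon words.  Among the monomials in $v$, let
  $w_1w_2\cdots w_k$ have the fewest factors, and let $a\neq 0$ be its
  coefficient.  Then $k\geq 2$, and the coefficient of this monomial
  in $\Psi(v)$ is $a\prod_{i\in[k]}(1+z^{h(w_i)})$.  Since
  $v\in H^+_\alpha$, only positive powers of $z$ occur in
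  $\Psi(v)-2v$.  Therefore exactly two subsets $I$ of $[k]$ have
  $\sum_{i\in I}h(w_i)\leq 0$.  However, $\sum_{i\in[k]}h(w_i)=0$, so
  $\emptyset$, $[k]$, and at least one singleton have that property,
  which is a contradiction.
\end{proof}

Let $\beta(M)$ be the coefficient of $x$ in the Tutte polynomial of
$M$.  This invariant is valuative \cite{speyer}.  For matroids with at
least two elements, it is positive if $M$ is connected and zero
otherwise \cite{Crapo}.  By Lemma \ref{lem:coords}, we can view
valuative invariants as linear functions on $H_\alpha$.  Those that
vanish on disconnected matroids vanish on $H_\alpha\cap\mm^2$, since
that space is spanned by products $\Gamma(M)\Gamma(M')$ with $M$ and
$M'$ nonempty.

\begin{lemma}\label{lem:character}
  Let $N$ be a strictly uniformly dense extremal matroid of type
  $\alpha=(r,n)$.  There is an algebra homomorphism
  $\chi:H\to\mathbb{R}$ for which $\chi(\Gamma(N))=0$, while
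  $\chi(\Gamma(M))>0$ for each connected matroid $M$, of any type,
  with $\Gamma(M)\ne\Gamma(N)$.
\end{lemma}

\begin{proof}
  We first find a linear function $p$ on $H_\alpha$ that vanishes on
  $H_\alpha\cap\mm^2$ and whose maximum on $\Omega^\circ_\alpha$ is
  $1$, attained only at $\Gamma(N)$.

  Choose $y\in\mathbb{R}^n$, with entries not all equal, so that
  $\sum y_i=r$, $\sum|y_i-r/n|<1/n$, and no sum of the entries over a
  nonempty proper subset of $[n]$ is an integer.  For a rank-$r$
  matroid $M$ on $[n]$, let $p_0(M)$ be the proportion of permutations
  of the coordinates that take $y$ into the base polytope of $M$.
  This is a valuative invariant.  Recall that the base polytope
  consists of the vectors whose entries sum to $r$ and whose entries
  on each set $A$ sum to at most $r(A)$.  If $M$ is disconnected, then
  $p_0(M)=0$, since equality must hold when $A$ is a component.  If
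  $M$ is strictly uniformly dense, then $r(A)\geq(r|A|+1)/n$ for all
  nonempty proper subsets $A$, so $p_0(M)=1$.  If $M$ is not strictly
  uniformly dense, then $r(A)\leq r|A|/n$ for some such $A$.  Putting
  the largest entries of $y$ on $A$ then shows that $p_0(M)<1$.

  Since $N$ is extremal and constant invariants are valuative, there
  is a linear function $p_1$ on $H_\alpha$ that is zero at $\Gamma(N)$
  and positive on the rest of $\Omega^\circ_\alpha$.  By Lemma
  \ref{lem:indec}, some linear function $p_2$ agrees with $p_1$ on
  $H^+_\alpha$ and vanishes on $H_\alpha\cap\mm^2$.  For sufficiently
  small $\varepsilon>0$, the function $p=p_0-\varepsilon p_2$ has the
  required properties.

  Let $\zeta:H\to\mathbb{R}$ be the linear map that sends words with
  at most one letter to $1$ and all other words to $0$.  Then
  $\zeta(\Gamma(M))=1$ for all $M$, so $\zeta$ is an algebra
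  homomorphism by Lemma \ref{lem:coords}.  We define $\chi$ by its
  values on the Lyndon words $w$.  If $w$ has degree $\alpha$, set
  $\chi(w)=\zeta(w)-p(w)$.  For all other $w$ of size at most $n$, set
  $\chi(w)=\zeta(w)$.  Since $p$ vanishes on $H_\alpha\cap\mm^2$, we
  get $\chi=\zeta-p$ on $H_\alpha$, and $\chi=\zeta$ in each other
  degree of size at most $n$.  So the conclusion holds for matroids
  with at most $n$ elements.

  Treat the remaining degrees $\alpha'$ in order of size.  Set
  $\chi(w)=t_{\alpha'}\beta(w)$ for the Lyndon words of degree
  $\alpha'$, where $t_{\alpha'}$ is a constant.  On $H_{\alpha'}$, the
  map $\chi$ is then $t_{\alpha'}\beta$ plus a linear function that is
  determined by the earlier choices.  There are finitely many
  unlabeled connected matroids of type $\alpha'$, and $\beta$ is
  positive on each of them, so a large enough $t_{\alpha'}$ makes
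  $\chi$ positive on all of them.
\end{proof}

\begin{thm}\label{thm:dense}
  If $N$ is a direct sum of strictly uniformly dense extremal matroids
  and $M$ is any extremal matroid, then $M\oplus N$ is extremal.
\end{thm}

\begin{proof}
  By induction, we may assume that $N$ is strictly uniformly dense and
  extremal.  Let $\chi$ be as in Lemma \ref{lem:character}.  Being
  multiplicative, $\chi$ is nonnegative on all matroids, and it is
  zero exactly on those that have a component $N'$ with
  $\Gamma(N')=\Gamma(N)$.  Assume that
  $\Gamma(M)\Gamma(N)=\sum_i a_i\Gamma(M_i)$, where the $a_i$ are
  positive and sum to $1$.  Applying $\chi$ shows that
  $M_i=M_i'\oplus N_i$ with $\Gamma(N_i)=\Gamma(N)$.  Canceling
  $\Gamma(N)$ gives $\Gamma(M)=\sum_i a_i\Gamma(M'_i)$.  Since $M$ is
  extremal, $\Gamma(M'_i)=\Gamma(M)$, and so
  $\Gamma(M_i)=\Gamma(M\oplus N)$, for all $i$.
\end{proof}

In Section \ref{sec:face} we need the following special case, which is
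Bonin's \cite[Theorem 8.1]{Bonin} along with the uniqueness that his
proof gives.

\begin{cor}\label{cor:uniform}
  If $N$ is a direct sum of uniform matroids, then $N$ is extremal,
  and any matroid that yields the same point as $N$ is isomorphic to
  $N$.
\end{cor}

\begin{proof}
  A connected uniform matroid is strictly uniformly dense, and it is
  extremal since it alone minimizes the number of cyclic flats.  So
  Theorem \ref{thm:dense} applies, with $M$ empty.  If
  $\Gamma(N')=\Gamma(N)$, then, as in the proof of that theorem, we
  can cancel components one at a time, and so match the components of
  $N'$ with those of $N$ while preserving $\Gamma$.  Finally, a
  matroid $M$ for which $\Gamma(M)$ is a one-letter word is uniform.
\end{proof}

\begin{cor}\label{cor:families}
  Let $N$ be a direct sum in which each summand, or its dual, is one
  of the following: a perfect matroid design, a Bose-Burton geometry,
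  a Dowling geometry, the cycle matroid of a complete graph or a
  truncation of it to rank at least five, a free or binary spike with
  a tip and rank at least five, or an $(r,r-1,t+1)$-spike.  Then $N$
  is extremal, as is $M\oplus N$ for each extremal matroid $M$.
\end{cor}

\begin{proof}
  These matroids are defined, and shown to be extremal, in
  \cite[Sections 3--7]{Bonin}.  Duality preserves extremality
  \cite{FF}, and the formula for the dual rank function shows that it
  preserves strict uniform density.  So consider a loopless matroid in
  the list, of type $(r,n)$, and let $n_i$ be the largest size of a
  rank-$i$ flat.  It is strictly uniformly dense if $n_i/i<n/r$ for
  all $i\in[r-1]$.

  In a perfect matroid design, $n_{i+1}-n_{i-1}\geq 2(n_i-n_{i-1})$,
  since each interval of length two in the lattice of flats has at
  least two middle elements.  So the differences $n_i-n_{i-1}$ are
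  weakly increasing.  Either the required inequalities hold, or these
  differences are all equal and the matroid is a direct sum of
  rank-$1$ uniform matroids.  This case includes affine geometries.
  For $\PG(r-1,q)\backslash\PG(k-1,q)$ with $1\leq k\leq r-2$, we have
  $n_i\leq q^{i-r}n<in/r$.  For a Dowling geometry over a group or
  quasigroup of order $g\geq 1$, we have $n_i/i=1+g(i-1)/2$ for
  $i\in[r]$.  The case $g=1$ is $M(K_{r+1})$, and truncating it only
  increases $n/r$.  For the spikes listed, with $t+1$ points on each
  of their distinguished lines, $n_i\leq(i-1)t+1$ and
  $n\geq(r-1)t+1$, where $t\geq 2$.  In all cases, Theorem
  \ref{thm:dense} applies.
\end{proof}

\section{Connected matroids with prescribed
  differences}\label{sec:construction}

In this section and the next, we prove the following result.

\begin{thm}\label{thm:face}
  Let $v_1,v_2,\ldots,v_t$ be polynomials in $x_2,x_3,\ldots$, with
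  integer coefficients, that all lie in $H_{(\rho,s)}$ for one letter
  $(\rho,s)$.  There are connected matroids $M_1,M_2,\ldots,M_t$ of a
  common type $\omega$, a positive integer $\kappa$, and elements
  $b,c\in H$ with $b\ne 0$, for which
  \begin{enumerate}
  \item $\Gamma(M_j)=c+b\,\theta_\kappa(v_j)$ for all $j\in[t]$, and
  \item the convex hull of $\Gamma(M_1),\ldots,\Gamma(M_t)$ is a face
    of $\Omega^\circ_\omega$.
  \end{enumerate}
\end{thm}

The ground set will be partitioned into blocks, which will be the
minimal nonempty cyclic flats.  Certain blocks, called mobile, have
the same size but one of two ranks.  The matroids $M_j$ differ only in
which mobile block lies in which cyclic flats of high rank, and that
is governed by a perfect matching in a bipartite graph.  We first
decide what the lattice of cyclic flats should look like near its top.

\subsection{Templates and patterns}

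Choose a finite nonempty set $S$ and integers $s_e\geq 2$, for
$e\in S$, so that each monomial in each $v_j$ has the form
$x_A=\prod_{e\in A}x_{s_e}$ for some $A\subseteq S$.  Fix expressions
\begin{equation}\label{eq:vj}
  v_j=\sum_{A_0}a_{j,A_0}\,x_{A_0},
\end{equation}
with integer coefficients, in which each $x_{A_0}$ has degree
$(\rho,s)$.  In particular, each $A_0$ is nonempty.  Set
$$\nu=1+\sum_{e\in S}s_e\qquad\text{ and }\qquad d=s+\nu+1.$$

A \emph{template} is a matroid $B$ on at most $d$ elements, with no
loops or coloops and with $\Z(B)$ closed under intersection, together
with a set $J$ of $\nu$ mutually parallel elements and an element
$f\notin J$ that is in no proper cyclic flat.  Each flat of $B$ either
contains $J$ or is disjoint from it.

\begin{lemma}\label{lem:templates}
  If $A\subseteq S$ and $\sum_{e\in A}s_e\leq s$, then $x_Ax_{\nu+1}$
  is an integer combination of elements $\Gamma(B)$ where $B$ is a
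  template.
\end{lemma}

\begin{proof}
  Since $U_{1,\nu+1}$ is a template, assume that $A\ne\emptyset$.  By
  Lemma \ref{lem:coords}, it suffices to treat $\Gamma(N)x_{\nu+1}$
  where $N$ is nested and has at most $s$ elements.  Let its cyclic
  flats be $\emptyset=Y_0\subsetneq\cdots\subsetneq Y_h=E(N)$, where
  $h\geq1$.  Take a set $J$ of $\nu$ new elements and another new
  element $f$, and set $J_0=J\cup\{f\}$ and $J_1=J$.  Let $B_0$ be
  $N\oplus U_{1,\nu+1}$, with the second summand on $J_0$.  Let $B_1$
  be the free extension by $f$ of $N\oplus U_{1,\nu}$, with the second
  summand on $J_1$.  The proper cyclic flats of $B_i$ are
  $Y_0,\ldots,Y_h$ and $Y_0\cup J_i,\ldots,Y_{h-1}\cup J_i$.

  Form $B_i'$ from $B_i|(Y_{h-1}\cup J_i)$ by adding
  $r(Y_h)-r(Y_{h-1})$ of the other elements of $B_i$ as coloops and
  then adding the rest by free extension.  The cyclic flats of $B'_i$
  are those of $B_i$ other than $Y_h$, with the same ranks.  Thus,
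  $\Gamma(B_i)-\Gamma(B'_i)$ enumerates the chains through $Y_h$, and
  so equals $\Gamma(N)\circ x_{\nu+1}$ for both values of $i$.  Hence
  $$\Gamma(N)x_{\nu+1}=\Gamma(B_0)=
  \Gamma(B_1)+\Gamma(B'_0)-\Gamma(B'_1).$$ The three matroids on the
  right are templates; in the last two, any element of $Y_h-Y_{h-1}$
  can be the distinguished element.
\end{proof}

A \emph{pattern} is a triple $\pi=(A,B,Y)$ where $A\subseteq S$, $B$
is a template, and $Y$ is a proper cyclic flat of $B$.  Let $\Z_\pi$
be the set of proper cyclic flats of $B$ that contain $Y$.  For
$X\in\Z_\pi$, set $A_X=S$ if $J\subseteq X$, and $A_X=A$ otherwise.

Let $V$ be the real vector space with a basis of symbols $A\otimes w$,
where $A\subseteq S$ and $w$ is a word of size at most $d$.  We extend
this notation linearly in $w$.  For a pattern $\pi=(A,B,Y)$, a set
$A_0$ in (\ref{eq:vj}), and $j\in[t]$, define elements of $V$ by
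\begin{gather*}
  \phi(\pi)=\sum_{X\in\Z_\pi}A_X\otimes\Gamma(B/X),\\
  \psi(A_0)=\sum_{A\subseteq A_0}A\otimes x_{A_0-A}\,x_{\nu+1},
  \qquad\qquad \psi_j=\sum_{A_0}a_{j,A_0}\,\psi(A_0).
\end{gather*}

\begin{lemma}\label{lem:patterns}
  For each $j\in[t]$, there is a positive integer $n_j$ and there are
  patterns $\pi_{j,1},\ldots,\pi_{j,2n_j}$, not necessarily distinct,
  for which $\psi_j=\sum_{i=1}^{2n_j}(-1)^i\phi(\pi_{j,i})$.
\end{lemma}

\begin{proof}
  For a template $B$, M\"obius inversion in $\Z(B)$ gives
  $$A\otimes\Gamma(B)=\sum_{Y\ne E(B)}\mu(\emptyset,Y)\,\phi(A,B,Y).$$
  With Lemma \ref{lem:templates}, this shows that $\psi_j$ is a sum of
  terms $\pm\phi(\pi)$.  To compare the numbers of plus and minus
  signs, apply the linear function on $V$ that sends $A\otimes w$ to
  $(-1)^k$ when $w$ has $k$ letters.  By Philip Hall's theorem
  \cite[Proposition 3.8.5]{ec1}, it sends $A\otimes\Gamma(M)$ to the
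  M\"obius value $\mu(\emptyset,E(M))$ in $\Z(M)$.  So it sends
  $\phi(\pi)$ to $\sum_{X\in\Z_\pi}\mu(X,E(B))=-1$, and it sends
  $\psi(A_0)$ to $\sum_{A\subseteq A_0}(-1)^{|A_0-A|+1}=0$.  Thus, the
  two signs occur equally often.  Adding a canceling pair of terms, if
  needed, gives $n_j\geq 1$.
\end{proof}

\subsection{The construction}

We define, in order, a graph, a set of weighted blocks, certain sets
of those blocks, and the matroids.

\smallskip

\emph{The graph.}  Let $\Theta$ consist of two vertices $u$ and $u'$
that are joined by $t$ internally disjoint paths, the $j$th being
$$u=u_{j,0},\ u'_{j,1},\ u_{j,1},\ u'_{j,2},\ u_{j,2},\ \ldots,\
u'_{j,2n_j},\ u_{j,2n_j},\ u'.$$ Call the unprimed vertices
\emph{rows} and the primed vertices \emph{columns}.  This is a
bipartition, with the same number $P\geq 3$ of rows as columns.  The
\emph{parity} of the row $u_{j,i}$ is $i\bmod 2$.  Give the column
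$u'_{j,i}$ the pattern $\pi_{j,i}$, and give $u'$ any pattern.

A perfect matching of $\Theta$ is determined by its edge at $u$, and
there are exactly $t$ perfect matchings.  In the $j$th, $u'_{j,i}$ is
matched to $u_{j,i-1}$ and $u'$ to $u_{j,2n_j}$, while $u'_{l,i}$ is
matched to $u_{l,i}$ for $l\ne j$.  Identify the vertex set of
$\Theta$ with $[2P]$.  For a vertex $k$, let $\sigma_j(k)$ be the row
on the edge of the $j$th matching that contains $k$.  Thus,
$\sigma_j(k)=k$ when $k$ is a row.

\smallskip

\emph{The blocks.}  For now, blocks are symbols with positive integer
weights.  We start with
\begin{itemize}
\item a \emph{tag} $Z_I$ of weight $1$ for each set $I$ of one or two
  vertices that is not an edge of $\Theta$; we say that $Z_I$
  \emph{belongs to} each vertex in $I$;
\item a \emph{mobile block} $F_k$ of weight $1$ for each row $k$;
\item an \emph{anchor} $T_k$ of weight $2^kD$ for each vertex $k$,
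  where $D$ is a fixed integer that exceeds both $P$ and the number of
  tags.
\end{itemize}
Let $m$ be an integer that exceeds the total weight of these blocks.
We add
\begin{itemize}
\item a \emph{light block} of weight $ms_e$ for each $e\in S$;
\item $m(d+1)$ \emph{fillers}, each of weight $1$.
\end{itemize}
Tags and fillers are \emph{labels}.  Labels and light blocks are
\emph{small}, while mobile blocks and anchors are \emph{big}.  (The
terms light, small, and big refer to the ranks that we assign below.)

\smallskip

\emph{The sets $\W_k$.}  To each vertex $k$ we associate a collection
$\W_k$ of sets of small blocks, and to each $W\in\W_k$ an integer
$\delta(W)\in[d]$.  If $k$ is a row, then $\W_k$ has just one member
$W$, the set of tags that belong to $k$, and $\delta(W)=1$.

Now let $k$ be a column, with pattern $\pi=(A,B,Y)$, where $B$ has the
distinguished set $J$ and element $f$.  Take a \emph{base bin}, a bin
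for $J$, and a bin for each element of $E(B)-J$.  Distribute all
blocks other than $T_k$ and the mobile blocks as follows.
\begin{itemize}
\item The tags that belong to $k$ and the light blocks that are
  indexed by $A$ go in the base bin.
\item All other light blocks go in the bin for $J$.
\item All other tags and anchors go in the bin for $f$.
\item Fillers are added so that the bin for $J$ has weight $m\nu$, the
  bin for $f$ has weight $m-(P-1)$, and the bin for each other element
  of $E(B)-J$ has weight $m$.  The remaining fillers go in the base
  bin.
\end{itemize}
The choices of $\nu$ and $m$ make this possible.  At most $md$ fillers
are needed outside the base bin, so every bin other than that for $f$
receives at least $m$ fillers.  For $X\in\Z_\pi$, let $W_X$ consist of
the blocks in the base bin, those in the bins for the elements of
$X-J$, and, if $J\subseteq X$, those in the bin for $J$.  Since
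$f\notin X$, all of these blocks are small.  Set
$$\W_k=\{W_X\,:\,X\in\Z_\pi\}\qquad\text{ and }\qquad
\delta(W_X)=r(B)-r_B(X).$$

The tags in any member of $\W_k$ are exactly those that belong to $k$.
We use the following properties.
\begin{itemize}
\item[(W1)] For a column $k$, the map $X\mapsto W_X$ is an order
  isomorphism of $\Z_\pi$ onto $\W_k$ that preserves intersections.
  The light blocks in $W_X$ are those indexed by $A_X$.  The blocks
  that remain when we remove $W_X$, $T_k$, and any one mobile block
  have total weight $m|E(B)-X|$.
\item[(W2)] If $W\in\W_k$ and $W'\in\W_l$, and each label in $W$ is in
  $W'$, then $k=l$ and $W\subseteq W'$.
\item[(W3)] If $W\in\W_k$ and $W'\in\W_l$ with $k\ne l$, then $W$ and
  $W'$ share a label if and only if $\{k,l\}$ is not an edge of
  $\Theta$.
\item[(W4)] If $W\in\W_k$ and $W'\in\W_l$, where $k$ is a row and
  $l\ne k$, then $W$ together with $T_k$ has a different total weight
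  from $W'$ together with $T_l$.
\end{itemize}
Property (W1) is clear from the bins.  For (W2), the tag $Z_{\{k\}}$
gives $k=l$, and the fillers then give $W\subseteq W'$.  For (W3), a
nonedge gives the common tag $Z_{\{k,l\}}$; for an edge, one end is a
row, whose only labels are tags, and no tag belongs to both ends.  For
(W4), the weight in question exceeds $m$ for a column, while for a row
$k$ it is less than $m$ and lies strictly between $2^kD$ and
$(2^k+1)D$.

\smallskip

\emph{The matroids.}  Set $g=2d+|S|+1$.  Give each light block rank
$1$, and give the labels the ranks $g,2g,4g,8g,\ldots$, in any order.
Let $\lambda$ be the sum of the ranks of the small blocks, and set
$$R=2\lambda+1\qquad\text{ and }\qquad r=R+g.$$
Give each anchor rank $R$.  Give $F_k$ rank $R+i$, where $i$ is the
parity of the row $k$.

Let $n_0$ be the total weight of all blocks, and fix an integer
$K>r\binom{n_0+1}{2}$.  Replace the blocks by pairwise disjoint sets,
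each having size $K$ times its weight, and identify each set of blocks
with its union.  Let $E$ be the union of all blocks, let $L$ be the
union of the small blocks, and set $\omega=(r,Kn_0)$.  For $j\in[t]$,
let $\Z_j$ consist of $E$, with rank $r$, and the following sets.
\begin{itemize}
\item The \emph{low} sets are the unions of small blocks, including
  $\emptyset$.
\item The \emph{middle} sets are the unions of one big block and any
  number of light blocks.
\item The \emph{upper} sets are the sets
  $\overline{W}=W\cup T_k\cup F_{\sigma_j(k)}$, for $k\in[2P]$ and
  $W\in\W_k$.
\end{itemize}
The rank of a low or middle set is the sum of the ranks of its blocks.
The rank of $\overline{W}$ is $r-\delta(W)$.  The ranks of low,
middle, and upper sets lie, respectively, in the disjoint intervals
\begin{equation}\label{eq:ranges}
  [0,\lambda],\qquad [R,R+|S|+1]=[r-g,r-2d],\qquad [r-d,r-1].
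\end{equation}
The type of $\overline{W}$ does not depend on $j$.  Also, since
$g>|S|$, the rank of a low set determines its labels and the number of
its light blocks.

\begin{lemma}\label{lem:exists}
  The sets in $\Z_j$, with these ranks, are the cyclic flats of a
  connected matroid $M_j$ on $E$.
\end{lemma}

\begin{proof}
  We apply Lemma \ref{lem:blocks}.  The intersection of a low or
  middle set with any member of $\Z_j$ is low or middle.  Two upper
  sets for the same vertex intersect in an upper set by (W1).  Upper
  sets for different vertices intersect in a low set unless those
  vertices are matched, in which case the intersection is a middle set
  by (W3).  So $\Z_j$ is closed under intersection.  A low set
  contains only low sets, and a middle set contains only low and
  middle sets.  With (\ref{eq:ranges}) and (W1), it follows that the
  rank is strictly increasing.  Each block has at least $K>r$
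  elements.

  For $X\in\Z_j$ and a block $Q\not\subseteq X$, the difference
  $r(X\vee Q)-r(X)$ is as follows.
  \begin{center}
    \begin{tabular}{l|ccc}
      & $X$ low & $X$ middle & $X$ upper\\ \hline
      $Q$ light & $1$ & $1$ & $1$\\
      $Q$ a label & $r(Q)\geq g$ & in $[d,g]$ & at most $d$\\
      $Q$ big & at least $R-\lambda>g$ & in $[d,g]$ & at most $d$
    \end{tabular}
  \end{center}
  The last entry in the first line holds since the upper set of a row
  has rank $r-1$, while, for a column, adjoining a missing light block
  corresponds to taking the join in $\Z(B)$ with the rank-$1$ flat
  $\cl_B(J)$.  The other entries follow from the definitions and
  (\ref{eq:ranges}).

  The table gives (\ref{eq:increments}) when $X$ and $Y$ are of
  different kinds.  It also shows that adjoining a small block $Q'$ to
  any member of $\Z_j$ raises the rank by at most $r(Q')$.  If
  $X\subsetneq Y$ are both low or both middle, then $Y-X$ is a union
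  of small blocks whose ranks sum to $r(Y)-r(X)$.  Adjoining them to
  $X\vee Q$ one at a time gives
  $r(Y\vee Q)-r(X\vee Q)\leq r(Y)-r(X)$, which is
  (\ref{eq:increments}).  If $X\subsetneq Y$ are both upper, then they
  come from the same column.  The upper sets of that column, with $E$,
  form a copy of an upper interval of $\Z(B)$, with the ranks shifted
  by a constant.  In this copy, adjoining $Q$ is taking the join with
  a fixed cyclic flat of $B$.  That flat is $E(B)$ if $Q$ is mobile,
  and otherwise it is the least cyclic flat that contains the element,
  or the set $J$, whose bin holds $Q$.  So (\ref{eq:increments})
  follows from submodularity in $B$.

  Thus, $M_j$ exists, and it has no loops or coloops.  If it were
  disconnected, then $E$ would be the union of two proper cyclic
  flats.  That is impossible, since each proper cyclic flat contains
  at most two of the $3P$ big blocks.
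\end{proof}

\subsection{Counting chains of cyclic flats}

\begin{proof}[Proof of part \emph{(1)} of Theorem \ref{thm:face}]
  Set $\kappa=mK$ and $\theta=\theta_\kappa$.  For $i\in\{0,1\}$, let
  $\xi_i=(R+i,K)$, which is the type of the mobile block of a row of
  parity $i$.  For homogeneous $y,y'\in H$, write
  $$y\diamond y'=y\circ\langle\omega-\deg y-\deg y'\rangle\circ y'.$$
  Define linear maps $\Phi_i:V\to H_\omega$ by
  $$\Phi_i(A\otimes w)=\sum_{A'\subseteq A}
  \bigl(\theta(x_{A'})\,\langle\xi_i\rangle\bigr)\diamond\theta(w).$$
  Each pair that $\diamond$ inserts here is a letter, since its first
  entry is between $d$ and $r$ and its second entry is at least $mK$.

  Call a chain in $\Z_j$ \emph{active} if it contains both a middle
  set whose big block is mobile and an upper set of a column.  The
  chains that contain no upper set of a column are the same for all
  $j$.  An inactive chain that contains an upper set of the column $k$
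  consists of low sets, middle sets that contain $T_k$, upper sets of
  $k$, and $E$.  Replacing $F_{\sigma_j(k)}$ by $F_{\sigma_l(k)}$ in
  its upper sets gives a type-preserving bijection onto the chains of
  this sort in $\Z_l$.  Thus, the contribution of the inactive chains
  to $\Gamma(M_j)$ does not depend on $j$.

  Fix a column $k$, with pattern $\pi=(A,B,Y)$.  Set
  $F=F_{\sigma_j(k)}$, and let $i$ be the parity of $\sigma_j(k)$.  In
  an active chain for this column, the least upper set is
  $\overline{W_X}$ for some $X\in\Z_\pi$.  The set just below it is
  the union of $F$ and the light blocks that are indexed by some
  $A'\subseteq A_X$.  The restriction of $M_j$ to that middle set is
  the direct sum of uniform matroids on its blocks, so the part of the
  chain up to that set is enumerated by
  $\theta(x_{A'})\langle\xi_i\rangle$.  By (W1), the part from
  $\overline{W_X}$ to $E$ is enumerated by $\theta(\Gamma(B/X))$.  So
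  the active chains for this column contribute $\Phi_i(\phi(\pi))$.

  The column $u'$ is always matched to a row of parity $0$.  In the
  $j$th matching, the row that is matched to $u'_{l,i}$ has the parity
  of $i$ if $l\ne j$, and the opposite parity if $l=j$.  Hence, for
  some $c\in H_\omega$ that does not depend on $j$,
  \begin{equation}\label{eq:difference}
    \Gamma(M_j)=c+\sum_{i=1}^{2n_j}(-1)^i(\Phi_1-\Phi_0)(\phi(\pi_{j,i}))
    =c+(\Phi_1-\Phi_0)(\psi_j).
  \end{equation}

  Set $\eta=(1,\kappa(\nu+1))$ and
  $\gamma_i=\omega-(\rho,\kappa s)-\xi_i-\eta$.  We claim that, for
  each $A_0$ in (\ref{eq:vj}),
  \begin{equation}\label{eq:product}
    \Phi_i(\psi(A_0))=\theta(x_{A_0})\,\langle\xi_i,\gamma_i,\eta\rangle.
  \end{equation}
  Since $\theta(x_{A_0})$ is a product of one-letter words, the right
  side has one term for each ordered partition of $A_0$ and three
  extra symbols, standing for $\xi_i$, $\gamma_i$, and $\eta$, in
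  which those symbols are in different parts and occur in that order.
  Let $A'$ be the set of elements of $A_0$ that precede the part
  containing $\gamma_i$, and let $A-A'$ be the set of those in that
  part.  For fixed $A'\subseteq A\subseteq A_0$, the corresponding
  terms sum to
  $$\bigl(\theta(x_{A'})\,\langle\xi_i\rangle\bigr)\diamond
  \theta(x_{A_0-A}\,x_{\nu+1}).$$ Summing over $A'$ and $A$ proves
  (\ref{eq:product}).  By (\ref{eq:difference}) and
  (\ref{eq:product}), part (1) holds with
  $b=\langle\xi_1,\gamma_1,\eta\rangle-\langle\xi_0,\gamma_0,\eta\rangle$,
  which is not zero.
\end{proof}

\section{The face that these matroids span}\label{sec:face}

As in the characterizations in \cite{Bonin}, we narrow the set of
candidate matroids by optimizing valuative invariants in turn, proving
each bound from the conditions that precede it.

\begin{proof}[Proof of part \emph{(2)} of Theorem \ref{thm:face}]
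  Let $\mathcal{N}$ be the set of matroids $N$ for which $\Gamma(N)$
  is in the smallest face of $\Omega^\circ_\omega$ that contains all
  $\Gamma(M_j)$.  We must show that for each $N\in\mathcal{N}$, we
  have $\Gamma(N)=\Gamma(M_j)$ for some $j$.  The minimality of the
  face gives the following principle.
  \begin{itemize}
  \item[(P)] If a linear inequality in $\Gamma(N)$ holds for all
    $N\in\mathcal{N}$, and equality holds for all $M_j$, then equality
    holds for all $N\in\mathcal{N}$.
  \end{itemize}
  Since the coefficients of $\Gamma(N)$ are nonnegative, (P) has the
  following consequence.
  \begin{itemize}
  \item[(C)] For each chain of cyclic flats of $N\in\mathcal{N}$, some
    $M_j$ has a chain of cyclic flats with the same types.
  \end{itemize}
  In particular, each proper cyclic flat of $N$ has its rank in one of
  the intervals in (\ref{eq:ranges}), and we call it low, middle, or
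  upper accordingly.  Also, the size of each cyclic flat is a multiple
  of $K$; its \emph{weight} is its size divided by $K$.  Each step
  below applies to all $N\in\mathcal{N}$.

  \smallskip

  \emph{Step 1: the low flats.}  The join of two low flats has rank at
  most $2\lambda<R$, and so is low.  Thus, $N$ has at most one cyclic
  flat of rank $\lambda$.  By (P) it has exactly one, say $L_N$, and
  $L_N$ contains all low flats.  By (C), $L_N$ has the type of $L$.
  The coefficient of a word $w$ in $\Gamma(N|L_N)$ is that of
  $w\circ\langle\omega-\tau(L)\rangle$ in $\Gamma(N)$, so
  $\Gamma(N|L_N)$ is a linear function of $\Gamma(N)$.  The matroid
  $M_j|L$, which does not depend on $j$, is the direct sum of uniform
  matroids on the small blocks.  By Corollary \ref{cor:uniform}, some
  linear function on $\Omega^\circ_{\tau(L)}$ is maximized only at
  $\Gamma(M_j|L)$.  Applying (P) to that function of $\Gamma(N|L_N)$
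  gives $\Gamma(N|L_N)=\Gamma(M_j|L)$, so $N|L_N\cong M_j|L$ by the
  same corollary.  We may therefore assume that $L_N=L$ and
  $N|L=M_j|L$.

  \smallskip

  \emph{Step 2: the blocks.}  In $M_j$, any cyclic flat that has the
  type of a block is a block.  For small blocks this follows from the
  rank.  For big blocks it holds since a middle set that contains a
  light block has weight more than $m$.  Define a \emph{block of $N$}
  to be a cyclic flat that has the type of a block of $M_j$, and name
  it (light, label, mobile, and so on) according to that type.  The
  small blocks of $N$ are the components of $N|L$.  By (C), blocks of
  $N$ are minimal nonempty cyclic flats.  So the intersection of two
  of them is independent, and hence has at most $r$ elements.

  For $G\in\Z(N)$, let $\mathcal{B}(G)$ be the set of blocks of $N$
  that $G$ contains.  We claim that
  \begin{equation}\label{eq:size}
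    \sum_{Q\in\mathcal{B}(G)}|Q|=|G|.
  \end{equation}
  If the left side were larger, then some set of at most $n_0+1$
  blocks in $G$ would have total size at least $|G|+K$.  Their union
  would have at least $|G|+K-r\binom{n_0+1}{2}>|G|$ elements, which is
  impossible.  So each term of
  $$\sum_{G\in\Z(N)}\Bigl(|G|-\sum_{Q\in\mathcal{B}(G)}|Q|\Bigr)$$
  is nonnegative.  This sum is a linear function of $\Gamma(N)$ and is
  zero for each $M_j$, so (\ref{eq:size}) follows from (P).

  Clearly $\mathcal{B}(G\wedge G')=\mathcal{B}(G)\cap\mathcal{B}(G')$.
  So if $\mathcal{B}(G)\subseteq\mathcal{B}(G')$, then
  $|G\wedge G'|=|G|$ by (\ref{eq:size}), and so $G\subseteq G'$.  In
  particular, a cyclic flat is determined by its blocks.

  \smallskip

  \emph{Step 3: the big blocks.}  By Step 1 and (\ref{eq:size}) with
  $G=E(N)$, the big blocks of $N$ have total weight
  $P+\sum_{k\in[2P]}2^kD$.  Assume that, for each $l>k$, each matroid
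  in $\mathcal{N}$ has exactly one anchor of weight $2^lD$.  The other
  big blocks then have total weight $P+(2^{k+1}-2)D<2^{k+1}D$, so at
  most one of them has weight $2^kD$.  By (P), exactly one does.  By
  downward induction, $N$ has exactly one anchor of weight $2^kD$ for
  each $k\in[2P]$; we call it $T_k$.  It follows that $N$ has exactly
  $P$ mobile blocks.

  \smallskip

  \emph{Step 4: the middle flats.}  Let $G$ be a middle flat of $N$.
  By (C), $G$ contains no label.  Since $G\not\subseteq L$, it
  contains a big block $Q$.  By (C), the weights of $G$ and $Q$ are
  congruent modulo $m$.  The weights of the light blocks are multiples
  of $m$, and the big blocks have total weight less than $m$, so, by
  (\ref{eq:size}), $Q$ is the only big block in $G$.  Thus,
  $\mathcal{B}(G)$ consists of one big block and some light blocks.
  So $N$ has at most $3P\cdot2^{|S|}$ middle flats, and, by (P), all
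  such sets of blocks occur.  Adjoining one light block to such a set
  corresponds to taking the join with a rank-$1$ flat, so the rank of
  a middle flat is the sum of the ranks of its blocks.

  \smallskip

  \emph{Step 5: the blocks in an upper flat.}  Let $\W$ be the union
  of the collections $\W_k$; they are disjoint by (W2).  For
  $W\in\W$, a \emph{$W$-pair} is a pair of cyclic flats $Y\subset G$
  with $\tau(Y)=\tau(W)$ and $\tau(G)=\tau(\overline{W})$.

  The only $W$-pair in $M_j$ is $W\subset\overline{W}$.  Indeed, let
  $Y\subset\overline{W'}$ be a $W$-pair.  By its rank, $Y$ has the
  same labels as $W$.  So, by (W2), $W$ and $W'$ come from the same
  vertex and $W\subseteq W'$.  Comparing sizes gives $W'=W$, and then
  $Y=W$.  In particular, no low flat of $M_j$ lies strictly between
  the two members of a $W$-pair.  By (C), the same is true in $N$, so
  $Y=G\wedge L$ for each $W$-pair $Y\subset G$ of $N$.  The rank of
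  $Y$ determines the labels of $W$, and so, by (W2), determines $W$.
  Thus, as $W$ ranges over $\W$, each upper flat of $N$ is in at most
  one $W$-pair in all.  So the total number of these pairs is at most
  the number of upper flats.  Equality holds for each $M_j$, so, by
  (P), each upper flat $G$ of $N$ is in a $W$-pair for a unique
  $W\in\W$, which we denote by $W(G)$.

  Let $W=W(G)\in\W_k$.  Then $G$ has the type of $\overline{W}$ and
  the labels of $W$, and it has the same number of light blocks as
  $W$, say $Q_1,\ldots,Q_h$.  Apply (C) to the chain
  $$Q_1\subset Q_1\cup Q_2\subset\cdots\subset Q_1\cup\cdots\cup Q_h
  \subset G\wedge L\subset G.$$ The resulting chain in some $M_j$ ends
  with $W\subset\overline{W}$, and its first $h$ members have ranks
  $1,2,\ldots,h$.  So the light blocks of $G$ and those of $W$ have
  the same multiset of sizes.  By (\ref{eq:size}), the big blocks in
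  $G$ have total weight $2^kD+1$.  Since $P<D$, they are $T_k$ and
  exactly one mobile block.

  \smallskip

  \emph{Step 6: the order on the upper flats.}  Assume that $W(G)$ and
  $W(G')$ are both in $\W_k$.  Then $G\wedge G'$ contains the big
  block $T_k$ and the label $Z_{\{k\}}$, so it is an upper flat.  It
  therefore contains a mobile block, and so $G$ and $G'$ contain the
  same mobile block.  If also $W(G)\subseteq W(G')$, then
  $G\wedge G'$ has the same labels as $G$.  In that case
  $W(G\wedge G')=W(G)$, so $|G\wedge G'|=|G|$, and so $G\subseteq G'$.
  Conversely, for any upper flats $G\subseteq G'$, property (W2) gives
  $W(G)\subseteq W(G')$.  Since comparable members of $\W$ come from
  the same vertex, $G\mapsto W(G)$ is an order embedding of the set of
  upper flats of $N$ into $\W$.  Applying (P) to the number of upper
  flats shows that it is onto.

  \smallskip

  \emph{Step 7: the matching.}  By Step 6, each vertex $k$ determines
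  a mobile block $F(k)$ of $N$, namely, the one in the flats $G$ with
  $W(G)\in\W_k$.  If $F(k)=F(l)$ and $k\ne l$, then $\{k,l\}$ is an
  edge of $\Theta$.  Otherwise, by (W3), the meet of an upper flat for
  $k$ and one for $l$ would contain a mobile block and a label, and so
  would be an upper flat with no anchor, contrary to Step 5.  Hence
  the $P$ rows receive distinct mobile blocks, as do the $P$ columns.
  There are only $P$ mobile blocks, so pairing the row and the column
  that receive the same block gives a perfect matching of $\Theta$,
  say the $j$th.  For a row $k$, property (W4) shows that in each
  $M_l$, the only cyclic flat with the type of the upper set of $k$ is
  that set, and its mobile block is $F_k$.  By (C), $F(k)$ has the
  type of $F_k$.  Therefore $F(k)$ has the type of $F_{\sigma_j(k)}$
  for every vertex $k$.

  \smallskip

  We now have an order isomorphism from the upper flats of $N$,
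  together with $E(N)$, onto the upper sets of $M_j$, together with
  $E$.  It preserves the type of each flat and the multiset of types
  of the blocks in it.  By Steps 1, 2, and 4, that multiset determines
  the ordered set of low and middle flats below the flat, with their
  types.  Sort the chains that $\Gamma$ enumerates by their least
  member that is neither low nor middle.  Corresponding flats then
  make equal contributions, so $\Gamma(N)=\Gamma(M_j)$.
\end{proof}

\section{A direct sum that is not extremal}\label{sec:counter}

\begin{thm}\label{thm:counter}
  There are connected extremal matroids $M$ and $N$, of the same rank
  and size, for which $M\oplus N$ is not extremal.  Indeed, the point
  of $M\oplus N$ is the midpoint of two distinct points, each of which
  comes from a direct sum of two connected extremal matroids.
\end{thm}

\begin{proof}
  Set $a_1=x_2x_4$ and $a_2=x_3^2$, both of which have degree $(2,6)$.
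  Apply Theorem \ref{thm:face} to the six elements $\pm a_1a_2$,
  $\pm a_1^2$, and $\pm a_2^2$ of $H_{(4,12)}$, and set
  $$y_0=b\,\theta_\kappa(a_1a_2),\qquad y_1=b\,\theta_\kappa(a_1^2),
  \qquad y_2=b\,\theta_\kappa(a_2^2).$$ We get connected matroids
  $M_i^+$ and $M_i^-$, for $i\in\{0,1,2\}$, with
  $\Gamma(M_i^\pm)=c\pm y_i$, and the convex hull of these six points
  is a face of $\Omega^\circ_\omega$.  The elements $x_s$ are
  algebraically independent, $\theta_\kappa$ is injective, $b\ne0$,
  and $H$ is an integral domain, so $y_0$, $y_1$, and $y_2$ are
  linearly independent.  Thus, the face is an octahedron with these
  six points as its vertices, and all six matroids are extremal.

  Since $y_0^2=y_1y_2$, Equation (\ref{eq:midpoint}) holds.  By Lemma
  \ref{lem:coords}, it says that
  $$\Gamma(M_0^+\oplus M_0^-)=\tfrac12\,\Gamma(M_1^+\oplus M_2^-)+
  \tfrac12\,\Gamma(M_1^-\oplus M_2^+).$$ The two points on the right
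  differ by $2c(y_1-y_2)$.  Now $c$ is the average of $\Gamma(M_0^+)$
  and $\Gamma(M_0^-)$, so $c\neq0$, and so those points are distinct.
  Thus, $M=M_0^+$ and $N=M_0^-$ have the required properties.
\end{proof}

We have made no attempt to minimize the size of these examples.  They
have large parallel classes, and the two summands have the same rank
and size.  We do not know whether there are examples in which the
summands are $3$-connected, or in which they are connected and differ
in rank or size.

\end{document}
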